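\documentclass[leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\tX}{\widetilde X}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\tmu}{\widetilde\mu}

\begin{document}
\title{On the singularity of Quillen metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon X\to S$ be a family over a compact Riemann surface with compact
K\"ahler total space, and let $\xi$ be a holomorphic Hermitian vector bundle on
$X$. We give a short proof of Yoshikawa's theorem on the behavior of the Quillen
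metric of $\det R\pi_*\xi$ at a critical value of $\pi$. By solving one Poisson
equation on the total space, we show that the logarithm of the Quillen norm is
the sum of a multiple of $\log|t|^2$, the fiber integral of a smooth form, and a
smooth function.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $(X,g_X)$ be a compact K\"ahler manifold with $\dim X=n+1$. Let
$\pi\colon X\to S$ be a holomorphic map to a compact Riemann surface which is
surjective on each connected component of $X$. We write $\Sigma_\pi$ for the set
of critical points of $\pi$ and $X_t$ for the fiber over $t$. Let $(\xi,h_\xi)$
be a holomorphic Hermitian vector bundle on $X$. Over the regular values of
$\pi$, the line bundle
$$
\lambda(\xi):=\bigotimes_{i\geq0}(\det R^i\pi_*\xi)^{(-1)^i}
$$
carries the Quillen metric $\|\cdot\|_Q$ defined by $h_\xi$ and by the metric
$g_{X/S}$ that $g_X$ induces on the fibers \cite{BGS88}.

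Fix a critical value $0\in S$ and a coordinate neighborhood $(\cU,t)$ centered at
$0$ and containing no other critical value. On $\pi^{-1}(\cU)$ we regard $\pi$ as
a function by means of $t$. Fix a holomorphic frame $\sigma$ of $\lambda(\xi)$
over $\cU$.

Let $\varPi\colon\mathbb P(TX)^\vee\to X$ be the bundle of hyperplanes in $TX$,
with its tautological sequence
$$
\mathcal S\colon\quad 0\longrightarrow U\longrightarrow\varPi^*TX
\longrightarrow H\longrightarrow0 .
$$
The Gauss map $\mu(w):=\ker d\pi_w$ is a meromorphic section of $\varPi$. Let
$q\colon\tX\to X$ be a resolution of its indeterminacy. Thus $\tX$ is a compact
complex manifold, $q$ is a modification which is an isomorphism over
$X\setminus\Sigma_\pi$, and $\tmu:=\mu\circ q$ is holomorphic. Set
$\tpi:=\pi\circ q$ and $\tX_t:=\tpi^{-1}(t)$. On $\tpi^{-1}(\cU)$, the pull-backs
of the partial derivatives of $\pi$ generate the ideal of a divisor $E_0$, in
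general non-reduced, with support $q^{-1}(\Sigma_\pi\cap X_0)$ (see Section 2).
We set
$$
a:=\int_{E_0}\tmu^*\left\{\Td(U)\,\frac{\Td(H)-1}{c_1(H)}\right\}q^*\ch(\xi).
$$
Let $\cB(\cU)$ be Barlet's space of finite sums
$$
\cB(\cU):=C^\infty(\cU)+\sum_{r\in\mathbb Q\cap(0,1]}\ \sum_{k=0}^n
|t|^{2r}(\log|t|)^k\,C^\infty(\cU).
$$
Our aim is a short proof of the following theorem of Yoshikawa
\cite[Th.\,1.1]{Y07}.

\begin{theorem}\label{main}
The function $\log\|\sigma\|_Q^2-a\log|t|^2$ belongs to $\cB(\cU)$.
\end{theorem}

We obtain it from an exact formula. Fix a disc $\cV\Subset\cU$ centered at $0$,
and set $\cV^o:=\cV\setminus\{0\}$.

\begin{theorem}\label{exact}
There exist a $C^\infty$ $(n,n)$-form $\eta$ on $\tX$ and a function
$g\in C^\infty(\cV)$ such that
$$
\log\|\sigma(t)\|_Q^2=a\log|t|^2+\int_{\tX_t}\eta+g(t)\qquad(t\in\cV^o).
$$
\end{theorem}

The description of the curvature current in \cite[Cor.\,1.2]{Y07} follows as
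well.

\begin{corollary}\label{curv}
The form $\Omega:=\pi_*\{\Td(TX/S,g_{X/S})\,\ch(\xi,h_\xi)\}^{(1,1)}$ is of class
$L^p$ near $0$ for some $p>1$, and
$c_1(\lambda(\xi),\|\cdot\|_Q)=\Omega-a\,\delta_0$ as currents on $\cU$.
\end{corollary}

The singularity of Quillen metrics was determined by Bismut--Bost \cite{BB90} for
nodal curves, by Bismut \cite{Bismut97} when $\pi$ is locally $z_0z_1$, and by
Yoshikawa for isolated critical points \cite{Y98} and then in general \cite{Y07}.
The equivariant versions in \cite{Y10}, \cite{Y26} follow the strategy of
\cite{Y07}. Topological interpretations of the coefficient $a$ are given in
\cite{EFM18}.

The proof in \cite{Y07} rests on two general results: the embedding formula of
Bismut--Lebeau \cite{BL91}, and Barlet's theorem on fiber integrals of
\emph{smooth} forms \cite{Barlet82}. We use both, once each. The idea of applying
the embedding formula to $X_t\subset X$, the use of the Gauss map, and Step 1 of
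Section 5 come from \cite[\S5]{Bismut97} and \cite[\S5]{Y07}.

The embedding formula produces two integrals whose integrands have logarithmic
singularities, so Barlet's theorem does not apply to them. Their expansion is the
technical part of \cite{Y07} and occupies its Sections 4 and 9. It uses the
commutativity of the star product of Green currents, a further resolution of
singularities, an expansion of direct images of top-degree forms, a reduction to
monomials on a product of projective lines, and the integration of a radial
differential equation.

We replace all of this with one observation (Lemma \ref{key}): \emph{near a fiber,
every smooth form of top degree is $dd^c$ of a smooth form}. The only global
obstruction is the total mass, and it can be cancelled far from that fiber. Hence
it suffices to compute $dd^c$ of the two integrals and to apply Weyl's lemma.
Neither local models nor normal crossings are needed. Two precursors should be
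mentioned. Equation \eqref{f1} below occurs in the proof of
\cite[Lemma 4.1]{Y07}, where it yields H\"older continuity of the remainder. A
$dd^c$-primitive occurs in \cite[Lemma 9.3]{Y07}, for the monomial model; there
the total mass leaves a term which is analyzed separately. No result of
\cite{Y07} is used in our proofs. We do not revisit the explicit formula for the
constant term in \cite[Th.\,6.2]{Y07}.

The plan is as follows. Section 2 concerns the Gauss map, and Section 3 contains
the key lemma. In Section 4 we recall the facts on Quillen metrics that we need
and put the embedding formula in a convenient form. The three statements above
are proved in Section 5.

We normalize $dd^c$ by $dd^c\log|t|^2=\delta_0$. Integrals and direct images of
forms of mixed degree refer to the component of the relevant degree. Throughout,
$$
\Theta:=\Td(TX,g_X)\,\ch(\xi,h_\xi),\qquad
F(z):=\frac{1-e^{-z}}{z},\qquad G(z):=\frac{1-F(z)}{z}.
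$$
Thus $F$ and $G$ are power series, and $F$ defines the genus $\Td^{-1}$.

\section{\bf The Gauss map}

We give $U$ and $H$ the subbundle and quotient metrics $g_U$, $g_H$ coming from
$g_X$, and we set
$$
\kappa:=\tmu^*c_1(H,g_H),\qquad \psi:=G(\kappa)\,q^*\Theta,\qquad
\ell:=q^*\log\|d\pi\|^2 .
$$
The forms $\kappa$ and $\psi$ are smooth on all of $\tX$ and are sums of closed
$(p,p)$-forms. The function $\ell$ is defined over $\cU$.

The section $q^*d\pi$ of $q^*\Omega^1_X$ annihilates $\tmu^*U$ on a dense open
subset of $\tpi^{-1}(\cU)$, hence everywhere on it. So it is a holomorphic
section of the line subbundle $\tmu^*H^{-1}\subset q^*\Omega^1_X$. Its divisor is
cut out by the pull-backs of the partial derivatives of $\pi$; this is $E_0$. The
Poincar\'e--Lelong formula gives
\begin{equation}\label{PL}
dd^c\ell=\delta_{E_0}+\kappa\qquad\text{on }\tpi^{-1}(\cU).
\end{equation}
By the sequence $\mathcal S$, we have in cohomology
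$$
\Td(U)\,\frac{\Td(H)-1}{c_1(H)}=\varPi^*\Td(TX)\,G(c_1(H)).
$$
Since $\varPi\circ\tmu=q$, we get (compare \cite[\S4.1]{Y10})
\begin{equation}\label{coef}
a=\int_{E_0}\psi .
\end{equation}

\section{\bf Direct images of forms of top degree}

The direct image $\tpi_*$ of currents commutes with $dd^c$. If $\alpha$ is an
$(n,n)$-form with locally integrable coefficients on $\tpi^{-1}(\cV)$, then
$\tpi_*\alpha$ is the locally integrable function $t\mapsto\int_{\tX_t}\alpha$.
This follows from Fubini's theorem, because $\tX_0$ has measure zero.

\begin{lemma}\label{key}
Let $\Phi$ be a $C^\infty$ $(n+1,n+1)$-form on $\tX$. Let
$f\in L^1_{\rm loc}(\cV)$ be continuous on $\cV^o$, and assume that
$$
dd^cf=c\,\delta_0+\tpi_*\Phi\qquad\text{on }\cV
$$
for a constant $c$. Then there exist a $C^\infty$ $(n,n)$-form $\gamma$ on $\tX$
and a harmonic function $v$ on $\cV$ such that
$$
f(t)=c\log|t|^2+\int_{\tX_t}\gamma+v(t)\qquad(t\in\cV^o).
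$$
\end{lemma}

\begin{proof}
Every connected component of $\tX$ is mapped onto $S$, so it meets the open set
$\tpi^{-1}(S\setminus\overline{\cV})$. Adding to $\Phi$ a smooth form supported
in this open set does not affect the hypothesis. We may therefore assume that
$\Phi$ has integral zero on each component of $\tX$.

Let $\omega$ be a Hermitian form on $\tX$. We can then solve
$$
dd^c(u\,\omega^n)=\Phi,\qquad u\in C^\infty(\tX).
$$
For K\"ahler $\omega$ this is Poisson's equation. In general, as in \cite{G77},
the operator on the left is elliptic, and by the maximum principle its transpose
$u'\mapsto dd^cu'\wedge\omega^n$ annihilates only the locally constant functions.
So a solution exists by the Fredholm alternative.

Put $\gamma:=u\,\omega^n$. Then $dd^c(f-c\log|t|^2-\tpi_*\gamma)=0$ on $\cV$. By
Weyl's lemma, $f-c\log|t|^2-\tpi_*\gamma$ agrees almost everywhere with a
harmonic function $v$ on $\cV$. By continuity they agree everywhere on $\cV^o$.
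\end{proof}

The next theorem is needed only to pass from Theorem \ref{exact} to Theorem
\ref{main}.

\begin{theorem}[Barlet {\cite[Th.\,4bis]{Barlet82}}]\label{barlet}
Let $M$ be a complex manifold of dimension $n+1$, and let $p\colon M\to\cV$ be a
proper holomorphic map, non-constant on each component and submersive over
$\cV^o$. For every $C^\infty$ $(n,n)$-form $\eta$ on $M$, the function
$t\mapsto\int_{p^{-1}(t)}\eta$ belongs to $\cB(\cV)$.
\end{theorem}

\section{\bf The Quillen norm of the Knudsen--Mumford section}

Let $Y\subset X$ be a smooth divisor, let $s$ be the canonical section of the
line bundle $[Y]$, and let $h$ be a Hermitian metric on $[Y]$. Write
$\lambda(X,\cdot)$ and $\lambda(Y,\cdot)$ for the determinants of cohomology. The
exact sequence
$0\to\xi\otimes[Y]^{-1}\xrightarrow{\,s\,}\xi\to\xi|_Y\to0$ defines the
Knudsen--Mumford element \cite{KM76}
$$
\sigma_Y\in\lambda(Y,\xi|_Y)\otimes\lambda(X,\xi)^{-1}\otimes
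\lambda(X,\xi\otimes[Y]^{-1}).
$$
We measure it with the Quillen metrics defined by $g_X$, $g_X|_{TY}$, $h_\xi$ and
$h$, and we set
$$
J(Y,h):=\log\|\sigma_Y\|_Q^2+\int_X\log\|s\|_h^2\;F(c_1([Y],h))\,\Theta .
$$
Let $N$ be the normal bundle of $Y$, with the quotient metric $g_N$. We use the
following three facts.

\smallskip
(Q1) \emph{Smoothness and curvature} \cite[Th.\,0.1]{BGS88}. For a proper
holomorphic submersion with K\"ahler total space and a holomorphic Hermitian
vector bundle on it, the Quillen metric on the determinant of the direct image is
smooth. Its Chern form is the $(1,1)$-part of the fiber integral of $\Td\cdot\ch$.

\smallskip
(Q2) \emph{Anomaly formula} \cite[Th.\,0.2]{BGS88}. Let $(W,h_W)$ be a
holomorphic Hermitian vector bundle on $X$, and let $\phi\in C^\infty(X,\mathbb R)$.
The Quillen metrics on $\lambda(X,W)$ defined by $g_X$ and $e^{u\phi}h_W$,
$u\in\mathbb R$, satisfy
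$$
\frac{d}{du}\log\|\cdot\|_Q^2=\int_X\phi\,\Td(TX,g_X)\,\ch(W,e^{u\phi}h_W).
$$

\smallskip
(Q3) \emph{Embedding formula} \cite[Th.\,0.1]{BL91}. If
$ds\colon(N,g_N)\to([Y],h)|_Y$ is an isometry, then
$$
J(Y,h)=-\int_Y\widetilde{\Td}(\mathcal E_Y)\,\Td^{-1}(N,g_N)\,\ch(\xi,h_\xi)+C_Y .
$$
Here $\widetilde{\Td}(\mathcal E_Y)$ is the Bott--Chern class of the metrized
sequence $\mathcal E_Y\colon0\to TY\to TX|_Y\to N\to0$, normalized so that its
$dd^c$ is $\Td(TY)\Td(N)-\Td(TX)|_Y$. The constant
$C_Y=-\int_Y\Td(TY)\,{\rm R}(N)\,\ch(\xi)$ is a characteristic number, ${\rm R}$
being the Gillet--Soul\'e genus. The integral over $X$ in $J(Y,h)$ is the
contribution of the Bott--Chern current of the resolution of $\xi|_Y$, evaluated
by \cite[Rem.\,3.5, Th.\,3.17]{BGS90}; see also \cite[Th.\,5.6]{Bismut97}.

\smallskip
Let $\mu_Y\colon Y\to\mathbb P(TX)^\vee$ be the map $y\mapsto T_yY$. Then
$\mathcal E_Y=\mu_Y^*\mathcal S$, metrics included. Choose a $C^\infty$
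$(n,n)$-form $\beta$ on $\mathbb P(TX)^\vee$ representing the $(n,n)$-part of
$$
-\widetilde{\Td}(\mathcal S)\,\Td^{-1}(H,g_H)\,\varPi^*\ch(\xi,h_\xi).
$$
It does not depend on $Y$. Since Bott--Chern classes commute with pull-back, the
right hand side in (Q3) equals $\int_Y\mu_Y^*\beta+C_Y$.

The metric that we shall use on $[X_t]$ is flat along $X_t$, but it does not make
$ds$ an isometry. A standard variation argument corrects for this.

\begin{lemma}\label{flat}
If $c_1([Y],h)|_Y=0$, then
$$
J(Y,h)=\int_Y\log\|ds\|^2\;G(c_1(N,g_N))\,\Theta+\int_Y\mu_Y^*\beta+C_Y,
$$
where $\|ds\|$ is taken with respect to $g_N$ and $h$.
\end{lemma}

\begin{proof}
Extend $\log\|ds\|^2$ to a function $\phi\in C^\infty(X,\mathbb R)$. Set
$h_u:=e^{-u\phi}h$ and
$$
\theta_u:=c_1([Y],h_u)=\theta_0+u\,dd^c\phi .
$$
The metric $h_1$ satisfies the hypothesis of (Q3). In particular
$\theta_1|_Y=c_1(N,g_N)$, and so $\theta_u|_Y=u\,c_1(N,g_N)$. By (Q2),
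$$
\frac{d}{du}J(Y,h_u)=\int_X\phi\,\{e^{-\theta_u}-F(\theta_u)\}\,\Theta
+\int_X\log\|s\|^2_{h_u}\;dd^c\{\phi\,F'(\theta_u)\,\Theta\}.
$$
Since $dd^c\log\|s\|_{h_u}^2=\delta_Y-\theta_u$, the last integral equals
$$
\int_Y\phi\,F'(\theta_u)\,\Theta-\int_X\phi\,\theta_uF'(\theta_u)\,\Theta .
$$
The integrals over $X$ cancel, because $F(z)+zF'(z)=e^{-z}$. As
$\int_0^1F'(uz)\,du=-G(z)$, we obtain
$$
J(Y,h_1)-J(Y,h)=-\int_Y\phi\,G(c_1(N,g_N))\,\Theta .
$$
Now apply (Q3) to $h_1$.
\end{proof}

\section{\bf The divergent term}

\begin{proof}[Proof of Theorem \ref{exact}]
For functions on $\cV^o$, the sign $\equiv$ will mean that the difference extends
to a $C^\infty$ function on $\cV$.

\smallskip\noindent{\bf (Step 1)}
Choose a real function $\rho_0\in C_0^\infty(\cU)$ equal to $1$ on $\cV$, and set
$\rho:=\rho_0\circ\pi\in C^\infty(X)$. Let
$\Gamma:=\{(w,t)\in X\times\cV;\ \pi(w)=t\}$, and let $s_\Gamma$ be the canonical
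section of $[\Gamma]$. The formula
$$
\log\|s_\Gamma\|^2(w,t):=\rho(w)\log|\pi(w)-t|^2,
$$
read as $0$ for $w\notin\pi^{-1}(\cU)$, defines a smooth Hermitian metric on
$[\Gamma]$. Its restriction to $X\times\{t\}$ is a metric $h_t$ on $[X_t]$, which
is flat on $\pi^{-1}(\cV)$. Let $s_t$ be the restriction of $s_\Gamma$ to
$X\times\{t\}$.

Let $p_1$, $p_2$ be the projections of $X\times\cV$. The exact sequence
$$
0\longrightarrow p_1^*\xi\otimes[\Gamma]^{-1}\longrightarrow p_1^*\xi
\longrightarrow p_1^*\xi|_\Gamma\longrightarrow0
$$
gives an isomorphism of holomorphic line bundles on the whole disc $\cV$
(\cite{KM76}, \cite[III, \S3]{BGS88}):
$$
\lambda(\xi)\cong\det Rp_{2*}(p_1^*\xi)\otimes
\det Rp_{2*}(p_1^*\xi\otimes[\Gamma]^{-1})^{-1}.
$$
If $\sigma'$ is the image of $\sigma$, then
$\sigma_{X_t}=\pm\,\sigma(t)\otimes\sigma'(t)^{-1}$ for $t\in\cV^o$. Since $p_2$
is a submersion, $\log\|\sigma'\|_Q^2\in C^\infty(\cV)$ by (Q1). Hence
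\begin{equation}\label{KM}
\log\|\sigma(t)\|_Q^2\equiv\log\|\sigma_{X_t}\|_Q^2 .
\end{equation}

\smallskip\noindent{\bf (Step 2)}
Set
$$
f_1(t):=\int_{\tX_t}\ell\,\psi,\qquad
f_2(t):=\int_X\rho\,\log|\pi-t|^2\;\Theta .
$$
We apply Lemma \ref{flat} to $(X_t,h_t)$ for $t\in\cV^o$. On $X_t\cong\tX_t$ we
have $\|ds_t\|=\|d\pi\|$, $\mu_{X_t}=\mu$ and $c_1(N,g_N)=\kappa$. The
characteristic number $C_{X_t}$ does not depend on $t$. Therefore
$$
J(X_t,h_t)\equiv f_1(t)+\int_{\tX_t}\tmu^*\beta .
$$
The form $F(c_1([X_t],h_t))-1$ depends smoothly on $t\in\cV$ and vanishes on
$\pi^{-1}(\cV)$, while $\log\|s_\Gamma\|^2$ is singular only along
$\Gamma\subset\pi^{-1}(\cV)\times\cV$. So their product is smooth on
$X\times\cV$, and the definition of $J$ gives
$$
J(X_t,h_t)\equiv\log\|\sigma_{X_t}\|_Q^2+f_2(t).
$$
Together with \eqref{KM}, these two relations yield
\begin{equation}\label{sum}
\log\|\sigma(t)\|_Q^2\equiv f_1(t)-f_2(t)+\int_{\tX_t}\tmu^*\beta .
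\end{equation}
In particular, $f_1-f_2$ is continuous on $\cV^o$ by (Q1).

\smallskip\noindent{\bf (Step 3)}
As $\ell$ is locally integrable, $f_1=\tpi_*(\ell\psi)$ lies in
$L^1_{\rm loc}(\cV)$. Since $\psi$ is closed and $\tpi(E_0)=\{0\}$, equations
\eqref{PL} and \eqref{coef} give
\begin{equation}\label{f1}
dd^cf_1=\tpi_*\{(\delta_{E_0}+\kappa)\,\psi\}=a\,\delta_0+\tpi_*(\kappa\,\psi)
\qquad\text{on }\cV .
\end{equation}
The function $f_2$ is the logarithmic potential of the compactly supported
measure $\pi_*(\rho\,\Theta)$. So it also lies in $L^1_{\rm loc}(\cV)$, and since
$\rho_0=1$ on $\cV$,
$$
dd^cf_2=\pi_*\Theta=\tpi_*(q^*\Theta)\qquad\text{on }\cV .
$$
Thus $f_1-f_2$ satisfies the hypothesis of Lemma \ref{key}, with $c=a$ and with
$\Phi$ the top-degree part of the smooth form $\kappa\psi-q^*\Theta$. Let
$\gamma$ be the form given by that lemma. By \eqref{sum},
$$
\log\|\sigma(t)\|_Q^2\equiv a\log|t|^2+\int_{\tX_t}(\gamma+\tmu^*\beta).
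$$
This proves the theorem with $\eta:=\gamma+\tmu^*\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{exact} and \ref{barlet}, the function
$b:=\log\|\sigma\|_Q^2-a\log|t|^2$ restricts to an element of $\cB(\cV)$. It is
smooth on $\cU\setminus\{0\}$ by (Q1). Take $\chi\in C_0^\infty(\cV)$ equal to
$1$ near $0$. Then $b=\chi b+(1-\chi)b\in\cB(\cU)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curv}]
With $b$ as above, the curvature current is $-a\,\delta_0-dd^cb$. By (Q1),
$-dd^cb=\Omega$ outside $0$. By Theorem \ref{exact},
$dd^cb=\tpi_*(dd^c\eta)+dd^cg$ on $\cV$. This is a measure without mass at $0$,
so $-dd^cb=\Omega$ as currents. Since $b\in\cB(\cU)$, we have
$\partial_t\partial_{\bar t}b=O(|t|^{\epsilon-2})$ for some $\epsilon\in(0,1)$.
Hence $\Omega$ is of class $L^p$ near $0$ for $1<p<2/(2-\epsilon)$.
\end{proof}

\begin{remark}
As a check on the signs, suppose that $\Sigma_\pi\cap X_0$ is finite. Then
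$q^*\Theta$ restricts to the constant ${\rm rk}(\xi)$ on $E_0$. Since
$G(z)=\sum_{k\geq0}(-z)^k/(k+2)!$, formula \eqref{coef} becomes
$$
a=\frac{(-1)^n}{(n+2)!}\,{\rm rk}(\xi)\int_{E_0}\kappa^n .
$$
By Section 2, $\tmu^*H\cong[-E_0]$ over $\cU$. So the last integral is the sum of
the multiplicities of the Jacobian ideals of $\pi$ at the critical points
\cite[\S4.3]{Fulton}, which is the total Milnor number of $X_0$. This agrees with
\cite{Y98}.
\end{remark}

\end{document}
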